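# MNL Bandits with Arbitrary Weights in $\tilde O(\sqrt{nT}+n^2)$ Regret

Claude

*Autonomous unpublished manuscript*

## Abstract

In the multinomial logit (MNL) bandit problem, a seller repeatedly offers a feasible slate from a universe of $n$ items. A customer picks one item with probability proportional to its unknown weight, and the seller collects that item's reward. The optimal regret over $T$ rounds is known to be $\tilde\Theta(\sqrt{nT})$ under two assumptions: no product outweighs the no-purchase option, and products can always be dropped from a feasible slate. Without the first assumption, the known guarantees degrade with the largest weight ratio and are vacuous in the worst case. We determine the minimax regret, up to logarithmic factors, when these assumptions are removed.

For arbitrary weights and arbitrary feasible families, which may change from round to round, we give an algorithm with regret $O(\sqrt{nT}\log(nT)+n^2\log^3(nT))$. We also prove a lower bound of $\Omega(\min\{T,\sqrt{nT}+n^2\})$, so the quadratic term is unavoidable. If only the first assumption is removed, that term disappears: we obtain regret $O(\sqrt{nT\log(nT)}+n\log^2(nT))$ with one static assortment optimization per round.

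None of our upper bounds depends on the weights, the size of the slates, or the number of feasible slates.

## 1 Introduction

The MNL bandit is the standard model for learning which assortment to display when customers substitute among the products they see [RSS10, AAGZ19]. The algorithm of Agrawal, Avadhanula, Goyal and Zeevi [AAGZ19] measures each product against the no-purchase option and attains regret $\tilde O(\sqrt{nT})$. This rate is optimal [CW18].

The guarantee rests on two assumptions. The first is that no product is more attractive than leaving without a purchase. The second is that removing a product from a feasible slate leaves it feasible. Both fail in common settings. A user of a navigation app almost always takes one of the suggested routes, and a page with a fixed layout must fill every slot.

Let $B\ge1$ bound the ratio of a product's weight to the no-purchase weight. Agrawal et al. relax the first assumption at the price of regret $\tilde O(\sqrt{BnT}+Bn)$. Saha and Gaillard [SG25] reduce the leading term to $\tilde O(\sqrt{\min\{B,n\}\,nT})$ in the limit $T\to\infty$ with the weights fixed. Since $B$ is exponential in the utility gap, it can easily exceed $T$. To our knowledge, the minimax regret over all weights has remained open, with or without the second assumption.

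**MNL Bandits.** An MNL on $[n]$ has weights $w_1,\dots,w_n>0$. A *slate* is a non-empty set $S\subseteq[n]$. A *query* to $S$ returns a *winner* $i\in S$ with probability
$$M_S(i)=\frac{w_i}{\sum_{j\in S}w_j},$$
independently of the past.

**Definition 1 (MNL Bandit Problem).** In round $t=1,\dots,T$, the learner sees a non-empty family $\mathcal S_t$ of slates and a reward vector $r_t\in[0,1]^n$. It offers one slate $S_t\in\mathcal S_t$ and observes the winner. With $\mathrm{val}_t(S)=\sum_{i\in S}r_t(i)M_S(i)$, its *regret* is
$$\sum_{t=1}^T\Big(\max_{S\in\mathcal S_t}\mathrm{val}_t(S)-\mathrm{val}_t(S_t)\Big).$$
The horizon $T$ is known. The sequence $(\mathcal S_t,r_t)$ is arbitrary and fixed in advance.

An *outside option* is an item $o$ that has reward zero and belongs to every feasible slate. The other items are then called *products*. A family with an outside option is *downward closed* if it is closed under deleting products. The classical problem has a fixed downward-closed family, fixed rewards, and $w_i\le w_o$ for all $i$.

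**Main Results.** Our first result removes both assumptions and does not need an outside option at all.

**Theorem 1 (Informal).** *Over all weights and all feasible families, the minimax regret is $\tilde\Theta(\min\{T,\sqrt{nT}+n^2\})$.*

Our second result shows that the first assumption alone can be removed at no cost.

**Theorem 2 (Informal).** *Over all weights and all downward-closed families, the minimax regret is $\tilde\Theta(\min\{T,\sqrt{nT}\})$.*

We also show that finding an $\varepsilon$-optimal slate, using feasible queries only, takes $\tilde\Theta(n/\varepsilon^2+n^2/\varepsilon)$ queries in the worst case.

**Technical Challenges.** If the outside option almost never wins, ratios to it cannot be measured, and no other item is guaranteed to appear in every slate.

Chierichetti, Giacchini, Kumar, Lattanzi, Panconesi, Tani and Tomkins [CGK+26] overcome unbounded ratios in a different problem, that of learning an MNL on all slates. Their key idea is that few ratios need to be measured. A ratio that is too large to affect a slate is treated as infinite. The remaining ones are recovered by multiplying estimates along the paths of an *estimation-forest*. They build this forest by sorting the items and querying pairs of their choice.

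A bandit learner cannot choose its pairs. A pair may be infeasible, or it may occur only in slates of low value. Our lower bound shows that $n^2$ rounds may then be needed just to discover which items dominate which.

Moreover, the learner's observations may be spread over all $\binom n2$ pairs. A single forest would use only $n-1$ of those pairs. To reach $\sqrt{nT}$ we must pool the estimates along many paths, and a small bias on each edge could then overwhelm the gain.

**Overview of Methods.** We retain the two ingredients of [CGK+26], infinite ratios and chained estimates, and obtain each without sorting.

First, we call an item an *anchor* of a slate if it has beaten the other members often enough. Ratios to an anchor are either known up to a constant or safe to treat as infinite. If a slate has no anchor, offering it increases a potential *whichever item wins*. This accounts for the $n^2$ term.

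Second, we use these coarse ratios to turn the winner of a slate into the outcome of a nearly balanced duel between two items. The duels give independent estimates of log-ratios with exponentially small bias. We combine them by least squares, which amounts to averaging the estimation-forest construction over all spanning forests of the duel graph. The weighted number of these forests is a second potential, and it accounts for the $\sqrt{nT}$ term.

**Organization.** Section 2 discusses earlier work and Section 3 collects standard facts. Section 4 states the results formally, and Section 5 proves two estimation lemmas. Section 6 constructs our main data structure, which Section 7 turns into a bandit algorithm. Section 8 treats downward-closed families and Section 9 proves the lower bounds. Section 10 lists open problems.

## 2 Related Work

**MNL Bandits.** The closest results are those of [AAGZ19] and [SG25] described above. The former assumes a downward-closed family, and the latter works with a cardinality constraint. Our algorithm in Section 8 is a capped variant of the optimistic algorithm in [SG25], which is based on pairwise win counts. The new part there is the analysis.

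**Linear MNL and Logistic Bandits.** When log-weights are linear in $d$-dimensional features, Lee and Oh [LO24] obtain regret $\tilde O(d\sqrt T+d^2/\kappa)$, where $\kappa$ is a curvature parameter. For finite item sets, Han, Blanchet and Zhou [HBZ25] reduce the leading term to $\tilde O(\sqrt{dT})$, again with an additive term growing with $1/\kappa$. In our setting $d=n$, and $1/\kappa$ is at least the largest ratio of a product's weight to the outside option's. These bounds are therefore also vacuous for large weights.

**MNL Learning.** With unrestricted queries, [CGK+26] learn every slate to $\ell_1$-error $\varepsilon$ using $O(n\log n/\varepsilon^2)$ queries, which is optimal. They consider neither rewards nor restrictions on the queries. Hendrickx, Olshevsky and Saligrama [HOS20] analyze weighted least squares on log-ratios in terms of effective resistance. Their setting has a fixed comparison graph and bounded weight ratios.

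**Other Techniques.** Several of our tools are borrowed.

- Predictors that may abstain come from the KWIK framework [LLW08].
- Keeping one independent data set per accuracy level is due to Auer [Aue02].
- Our spanning-forest potential is a graph form of the elliptical potential [APS11].
- Pairing an observation with a synthetic one is the idea behind noise-contrastive estimation [GH10]. Our pairing probabilities follow the Metropolis rule.
- Harmonic-number corrections to the logarithm are used in entropy estimation [Gra03].
- Our bipartite hard instance is modeled on sorting with forbidden comparisons [HKK11].

## 3 Technical Preliminaries

We assume $n\ge2$. Write $\theta_i=\ln w_i$ and $H_k=\sum_{j=1}^k1/j$, with $H_0=0$. The notation $\tilde O$ hides logarithmic factors in $n$, $T$ and $1/\varepsilon$.

**Concentration.** Besides Hoeffding's inequality, we use two standard bounds.

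- *Bernstein's inequality.* If $X\sim\mathrm{Bin}(s,\gamma)$, then $|X-s\gamma|\le\sqrt{2s\gamma(1-\gamma)\ell}+\ell$ with probability at least $1-2e^{-\ell}$.
- *Bounded differences.* If $Z$ is a function of $N$ independent variables, each of which can change it by at most $b$, then $\mathbb E e^{t(Z-\mathbb EZ)}\le e^{t^2Nb^2/8}$ for all real $t$.

**Electrical Networks.** Let $G$ be a graph on $[n]$ with positive conductances $N_{ij}$. Its Laplacian is
$$L=\sum_{\{i,j\}\in G}N_{ij}(e_i-e_j)(e_i-e_j)^\top.$$
For $u,v$ in one component, the *effective resistance* is $R_{uv}=(e_u-e_v)^\top L^+(e_u-e_v)$. Across components we set $R_{uv}=\infty$. Every edge $e$ satisfies $R_e\le1/N_e$.

Let $\Psi(G)=\sum_F\prod_{e\in F}N_e$, where $F$ ranges over the forests consisting of one spanning tree per component. By Kirchhoff's formula [LP16, Chapter 4], raising the conductance of an existing edge $e$ by one multiplies $\Psi(G)$ by $1+R_e$.

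## 4 Overview of Results and Techniques

### 4.1 Predicting Slates Selectively

Our main tool is a data structure that knows which slates it has already learned.

**Definition 2 (Selective Predictor).** When asked about a slate $S$, a *selective predictor* either abstains or returns a vector $\hat M_S$. A slate on which it abstains may be *submitted*, in which case the predictor queries it once and updates its state.

Part of what the predictor observes is designated as its *public history*. Whether it abstains depends only on this history. A caller is *blind* if its submissions are determined by the public history and by a random source independent of the randomness used in the predictor's queries and coin tosses.

**Theorem 3.** *For $\varepsilon,\delta\in(0,1/2]$ there is a selective predictor such that, for every MNL and every blind caller, the following hold with probability at least $1-\delta$.*

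1. *The number of submissions is $O\big((\frac n{\varepsilon^2}+\frac{n^2}\varepsilon)\log^2\frac n{\varepsilon\delta}\big)$.*
2. *At all times, every slate $S$ on which the predictor does not abstain satisfies $\|\hat M_S-M_S\|_1\le\varepsilon$.*

A caller that keeps submitting slates from a fixed family, as long as the predictor abstains on one of them, is blind. This gives the following.

**Corollary 4.** *For any family $\mathcal S$, one can estimate all $M_S$, $S\in\mathcal S$, to $\ell_1$-error $\varepsilon$ with probability $1-\delta$, using $O\big((\frac n{\varepsilon^2}+\frac{n^2}\varepsilon)\log^2\frac n{\varepsilon\delta}\big)$ queries to slates of $\mathcal S$. The same bound holds for finding a slate whose value is within $\varepsilon$ of the best.*

### 4.2 Regret Upper Bounds

We run one predictor for each accuracy $\varepsilon=2^{-h}$. A slate is submitted at accuracy $\varepsilon$ only if it is known to be $O(\varepsilon)$-optimal. Each predictor therefore costs regret $\tilde O(n/\varepsilon+n^2)$.

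**Theorem 5.** *Let $\Lambda=\log_2(2nT)$. There is an algorithm whose expected regret is $O(\sqrt{nT}\,\Lambda+n^2\Lambda^3)$ on every instance. If, in every round, each suboptimal feasible slate is worse than the best by at least $\Delta$, its expected regret is also $O(n\Lambda^2/\Delta+n^2\Lambda^3)$. It runs in time polynomial in $n$, $T$ and $\max_t|\mathcal S_t|$.*

For downward-closed families a simpler algorithm does better.

**Theorem 6.** *If every $\mathcal S_t$ is downward closed with outside option $o$, there is an algorithm with expected regret $O(\sqrt{nT\Lambda}+n\Lambda^2)$ for all weights. In each round it solves one assortment optimization problem over $\mathcal S_t$ with known weights.*

### 4.3 Lower Bounds

Both lower bounds use a fixed family, fixed rewards, an outside option, and slates with at most two products.

**Theorem 7.** *For $n\ge5$, every algorithm has expected regret $\Omega(\min\{T,\sqrt{nT}+n^2\})$ on some instance. It also has expected regret $\Omega(\min\{T,\sqrt{nT}\})$ on some downward-closed instance.*

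**Theorem 8.** *For $n\ge5$ and $\varepsilon,\delta$ below absolute constants, finding an $\varepsilon$-optimal slate with probability $1-\delta$ requires $\Omega(n/\varepsilon^2+n^2/\varepsilon)$ feasible queries in the worst case.*

## 5 Algorithmic Primitives

Consider any adaptively chosen sequence of queries. For $a\ne j$, let the *win count* $W(a,j)$ be the number of queries so far whose slate contained both $a$ and $j$ and whose winner was $a$.

**Lemma 9 (Win Counts).** *Fix integers $\ell,m\ge1$. With probability at least $1-n^2me^{-\ell}$, the following holds after each of the first $m$ queries, for all $a\neq j$ with $x:=W(a,j)\ge12\ell$. Write $y=W(j,a)$ and $\rho=w_j/w_a$.*

1. *We have $\rho\le3\max\{y,12\ell\}/x$. If $y\ge12\ell$, then also $\rho\ge y/(3x)$.*
2. *We have $|y/x-\rho|\le g(\rho,x):=2\sqrt{\rho(1+\rho)\ell/x}+(1+\rho)\ell/x$.*

*Proof.* Consider the queries that contain both items and are won by one of them. Given the past, each is won by $j$ with probability $\gamma=\rho/(1+\rho)$. Their outcomes thus form an initial segment of an i.i.d. sequence. Let $s=x+y$. By Bernstein's inequality and a union bound over pairs and over $s\le m$, with the stated probability we always have
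$$|y-s\gamma|=|x-s(1-\gamma)|\le\sqrt{2s\gamma(1-\gamma)\ell}+\ell.\tag{1}$$

Let $(z,\mu)$ be either $(y,s\gamma)$ or $(x,s(1-\gamma))$. Since $\sqrt{2\mu\ell}\le\mu/4+2\ell$, we get $|z-\mu|\le\mu/4+3\ell$. Hence $\mu\le\frac53\max\{z,12\ell\}$, and $\mu\ge\frac35z$ whenever $z\ge12\ell$. Part 1 follows because $\rho$ is the ratio of the two values of $\mu$.

Multiplying (1) by $(1+\rho)/x$ gives
$$|y/x-\rho|\le\sqrt{2s\rho\ell}/x+(1+\rho)\ell/x.$$
Part 2 follows from $s\le\frac53(1+\rho)x$. ∎

The plug-in estimate of a log-odds from $N$ trials has bias of order $1/N$, which is too large for us. Harmonic numbers avoid this. For $N\ge20$ and $x\in\{0,\dots,N\}$, let $\tilde x$ be the integer in $[N/20,19N/20]$ nearest to $x$, and define
$$f_N(x)=H_{\tilde x}-H_{N-\tilde x}.$$
Note that $f_N(N-x)=-f_N(x)$.

**Lemma 10 (Log-Odds).** *Let $N\ge20$, $\gamma\in[\frac1{10},\frac9{10}]$ and $X\sim\mathrm{Bin}(N,\gamma)$. Then*
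$$f_N(X)=\ln\frac\gamma{1-\gamma}+\beta+\xi,$$
*where $\beta$ is a constant with $|\beta|\le7Ne^{-N/200}$, and $\mathbb Ee^{t\xi}\le e^{200t^2/N}$ for all real $t$.*

*Proof.* Let $\xi=f_N(X)-\mathbb Ef_N(X)$. One trial changes $f_N(X)$ by at most $40/N$, so bounded differences gives the claim about $\xi$.

For the mean, use $H_x=\int_0^1\frac{1-(1-s)^x}s\,ds$ and $\mathbb E(1-s)^X=(1-\gamma s)^N$. These give
$$\mathbb EH_X=\int_0^\gamma\frac{1-(1-s)^N}s\,ds=H_N+\ln\gamma+\int_\gamma^1\frac{(1-s)^N}s\,ds.$$
The last integral lies in $[0,\,0.9^N\ln10]$. The same formula holds for $N-X$ with $1-\gamma$ in place of $\gamma$. So $\mathbb E[H_X-H_{N-X}]$ is within $3e^{-N/200}$ of $\ln\frac\gamma{1-\gamma}$.

By Hoeffding's inequality, $\tilde X\ne X$ with probability at most $2e^{-N/200}$. In that case clipping changes the value by at most $2N$. Adding the two errors bounds $|\beta|$. ∎

## 6 The Selective Predictor

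This section proves Theorem 3. Set
$$\ell=\Big\lceil C\ln\frac n{\varepsilon\delta}\Big\rceil,\qquad\eta=\frac\varepsilon{300\ell},\qquad m_1=\Big\lceil\frac{n^2\ell}\eta\Big\rceil,\qquad m_2=\Big\lceil C_2\Big(\frac n{\varepsilon^2}+\frac{n^2}\varepsilon\Big)\ell^2\Big\rceil.$$
The absolute constant $C_2$ is fixed in Lemma 15. We then take the absolute constant $C$ large enough that $\ell\ge20$ and
$$m_1,m_2\le e^{\ell/2},\qquad n^2e^{-\ell/2}\le\delta/4,\qquad49n^2N^3e^{-N/100}\le1\ \text{ for all }N\ge\ell.\tag{2}$$

The predictor makes two kinds of queries, *anchor queries* and *refinement queries*. Throughout this section, $W$ counts anchor queries only.

### 6.1 Finding Anchors

An item $a\in S$ is an *anchor* of $S$ if
$$\sum_{j\in S\setminus\{a\}}\frac1{1+W(a,j)}\le\eta.$$
The predictor abstains on every slate without an anchor. When such a slate is submitted, it makes an anchor query: it queries the slate and updates $W$.

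**Lemma 11.** *There are fewer than $m_1$ anchor queries.*

*Proof.* Let $\Phi=\sum_{a\ne j}H_{W(a,j)}$. If $a$ wins an anchor query to $S$, then $\Phi$ grows by $\sum_{j\in S\setminus\{a\}}1/(1+W(a,j))$. This exceeds $\eta$, because $a$ was not an anchor. After $m_1$ such queries we would have
$$n^2\ell\le m_1\eta<\Phi\le n^2(1+\ln m_1),$$
which contradicts (2). ∎

Now let $S$ have an anchor, and let $a$ be its anchor of least index. Then $W(a,j)\ge1/\eta-1\ge12\ell$ for all $j\in S\setminus\{a\}$. Define $u_a=1$ and, for the other items of $S$,
$$u_j=\begin{cases}W(j,a)/W(a,j)&\text{if }W(j,a)\ge12\ell,\\0&\text{otherwise.}\end{cases}$$
The second case treats $a$ as infinitely heavier than $j$. The *sketch* of $S$ is the pair $(A,q)$, where
$$A=\{j\in S:u_j>0\},\qquad q_j=\frac{u_j}{\sum_{i\in A}u_i}.$$

Let $\mathcal E$ be the event that the conclusions of Lemma 9 hold throughout the anchor queries. By Lemma 11 and (2), $\Pr[\mathcal E]\ge1-\delta/4$.

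**Lemma 12.** *Whenever the conclusions of Lemma 9 hold, every sketch satisfies:*

1. *$M_S(S\setminus A)\le\varepsilon/4$;*
2. *$q_i/q_j$ is within a factor $9$ of $w_i/w_j$ for all $i,j\in A$;*
3. *$M_S(i)\ge q_i/12$ for all $i\in A$.*

*Proof.* By part 1 of Lemma 9,
$$\sum_{j\in S\setminus A}\frac{w_j}{w_a}\le\sum_{j\in S\setminus A}\frac{36\ell}{W(a,j)}\le72\ell\eta\le\frac\varepsilon4.$$
This proves part 1. For $j\in A$, the same lemma gives $w_j/w_a\in[u_j/3,3u_j]$, which proves part 2.

Finally, let $U=\sum_{i\in A}u_i\ge1$. Then $\sum_{j\in S}w_j/w_a\le3U+\varepsilon/4\le4U$. Hence $M_S(i)\ge u_i/(12U)$. ∎

### 6.2 Constructing the Estimation Graph

For distinct $i,j$, the predictor stores an *offset* $c_{ij}$, initially unset. It also stores the number $N_{ij}=N_{ji}$ of duels between $i$ and $j$, and the number $X_{ij}$ of them that $i$ won. A refinement query works as follows.

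> **Algorithm 1: Refine$(S)$**
>
> 1. Let $(A,q)$ be the sketch of $S$. For all distinct $i,j\in A$ whose offset is unset, set $c_{ij}=q_i/q_j$. An offset never changes once set.
> 2. For distinct $i,j\in A$, let $\pi(i,j)=\min\{q_j,\;c_{ji}q_i\}$.
> 3. Query $S$ and let $Y$ be the winner.
> 4. If $Y\in A$, draw a *partner* $J$, equal to $j\in A\setminus\{Y\}$ with probability $\pi(Y,j)$. With the remaining probability there is no partner.
> 5. If there is a partner, increment $N_{YJ}$ and $X_{YJ}$.

Step 4 is well defined because $\sum_j\pi(i,j)\le\sum_jq_j=1$. The *record* of a refinement query is the unordered pair $\{Y,J\}$, or "none" if there is no partner.

The public history consists of the submitted slates, the winners of anchor queries, and the records of refinement queries. It determines $W$, the offsets and the counts $N_{ij}$. It does not include the counts $X_{ij}$.

The *estimation graph* $G$ has an edge $\{i,j\}$ of conductance $N_{ij}$ whenever $N_{ij}\ge\ell$. We label this edge with
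$$y_{ij}=\ln c_{ij}+f_{N_{ij}}(X_{ij})=-y_{ji}.$$
Let $\hat\theta$ be any minimizer of $\sum_{\{i,j\}\in G}N_{ij}(\hat\theta_i-\hat\theta_j-y_{ij})^2$. Using the effective resistances of $G$, define
$$s_{ij}=\min\{1,\sqrt{\ell R_{ij}}\},\qquad\sigma(S)=\sum_{i,j\in A}q_iq_js_{ij}.$$

On a slate that has an anchor, the predictor abstains exactly when $\sigma(S)>\varepsilon/50000$. If such a slate is submitted, it runs Refine$(S)$. Abstention thus depends only on the public history.

We first show that the duels behave like a non-adaptive experiment.

**Lemma 13.** *Suppose the caller is blind, and condition on the entire public history. After any given number of refinement queries, the variables $X_{ij}$ with $i<j$ and $N_{ij}>0$ are independent, and*
$$X_{ij}\sim\mathrm{Bin}(N_{ij},\gamma_{ij}),\qquad\gamma_{ij}=\frac{w_i}{w_i+c_{ij}w_j}.$$

*Proof.* Since $c_{ij}c_{ji}=1$, we have $\pi(j,i)=c_{ij}\pi(i,j)$. Given the past and a record $\{i,j\}$, the odds that $i$ rather than $j$ was the winner are therefore
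$$w_i\pi(i,j):w_j\pi(j,i)=w_i:c_{ij}w_j.$$
These odds do not depend on the slate.

We may thus generate the process in two steps. First draw the record from its marginal law, which depends only on the public history. Then, if the record is the $k$-th duel of a pair $i<j$, let $i$ win exactly when $U_{ijk}\le\gamma_{ij}$. Here the $U_{ijk}$ are independent and uniform on $[0,1]$.

A blind caller never reads these variables, and neither does any step that produces the public history. The public history is therefore independent of all the $U_{ijk}$, which proves the claim. ∎

**Lemma 14 (Accuracy of the Graph).** *Suppose the caller is blind. Except with probability $\delta/4$, either $\mathcal E$ fails or the following holds after each of the first $m_2$ refinement queries. For all $u,v$ in one component of $G$,*
$$|(\hat\theta_u-\hat\theta_v)-(\theta_u-\theta_v)|\le30\sqrt{\ell R_{uv}}.$$

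*Proof.* The event $\mathcal E$ is determined by the public history. Condition on a history for which it holds. By Lemma 12, every offset $c_{ij}$ is within a factor $9$ of $w_i/w_j$, so $\gamma_{ij}\in[\frac1{10},\frac9{10}]$.

Fix a moment and a pair $u\ne v$ in one component. By Lemmas 10 and 13, the edges $i<j$ of $G$ satisfy
$$y_{ij}=\theta_i-\theta_j+\beta_{ij}+\xi_{ij},$$
with independent noise terms $\xi_{ij}$. By (2), $\sum N_{ij}\beta_{ij}^2\le1$. Here and below, sums are over the edges of $G$.

The normal equations are $L\hat\theta=\sum N_{ij}y_{ij}(e_i-e_j)$. Let $\phi=L^+(e_u-e_v)$. Then $L\phi=e_u-e_v$ and $\sum N_{ij}(\phi_i-\phi_j)^2=R_{uv}$. The error we must bound equals
$$\phi^\top L(\hat\theta-\theta)=\sum N_{ij}(\phi_i-\phi_j)(\beta_{ij}+\xi_{ij}).$$

By Cauchy–Schwarz, the terms involving $\beta$ contribute at most $\sqrt{R_{uv}}$ in absolute value. The terms involving $\xi$ have moment generating function at most $\exp(200t^2R_{uv})$. So their sum exceeds $\sqrt{800\ell R_{uv}}$ in absolute value with probability at most $2e^{-\ell}$.

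Since $1+\sqrt{800}<30$, a union bound over pairs and moments gives the claim. Its failure probability is at most $n^2m_2e^{-\ell}\le\delta/4$. ∎

We now bound the number of refinement queries.

**Lemma 15 (Number of Refinements).** *If $C_2$ is large enough, then except with probability $\delta/4$, either $\mathcal E$ fails or there are fewer than $m_2$ refinement queries.*

*Proof.* Define the *gain* of a refinement query as $s_{YJ}$, evaluated just before the query, or as $0$ if there is no partner. We bound the total gain from above and from below.

*Upper bound.* Consider the first $m_2$ refinement queries. At most $n^2\ell$ of their duels involve a pair that is not yet an edge of $G$, and each of these gains at most $1$.

Every other duel raises the conductance of an existing edge $e$ by one. It multiplies $\Psi(G)$ by $1+R_e\ge e^{R_e/2}$, where we used $R_e\le1$.

Inserting a new edge never decreases $\Psi(G)$. Indeed, it either adds terms to the sum or joins two components and multiplies the sum by $\ell$. Initially $\Psi(G)=1$. The total conductance is at most $m_2$, so $\Psi(G)\le m_2^n$ throughout.

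The resistances of the duels on existing edges therefore sum to at most $2n\ln m_2\le n\ell$. By Cauchy–Schwarz,
$$\text{total gain}\le n^2\ell+\ell\sqrt{nm_2}\le\big(C_2^{-1}+C_2^{-1/2}\big)\varepsilon m_2.\tag{3}$$

*Lower bound.* For $t\le m_2$, let $Z_t$ be the gain of the $t$-th refinement query, provided that this query takes place and the conclusions of Lemma 9 have held until then. Otherwise let $Z_t=1$.

In the first case, Lemma 12 gives $c_{ji}\ge q_j/(81q_i)$, and so $\pi(i,j)\ge q_j/81$. It also gives $M_S(i)\ge q_i/12$. The conditional mean of the gain is then
$$\sum_{i\ne j}M_S(i)\,\pi(i,j)\,s_{ij}\ge\frac{\sigma(S)}{972}\ge\mu:=\frac\varepsilon{5\cdot10^7}.$$
Thus $\mathbb E[Z_t\mid\text{past}]\ge\mu$ in both cases.

On $[0,1]$ we have $e^{-z}\le1-(1-1/e)z$. Hence $\mathbb E\exp(-\sum_tZ_t)\le\exp(-(1-1/e)\mu m_2)$, and Markov's inequality gives
$$\Pr\Big[\sum_tZ_t\le\mu m_2/2\Big]\le e^{-\mu m_2/8}.$$

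Choose $C_2$ so large that (3) is below $\mu m_2/2$ and $\mu m_2/8\ge\ell$. If $\mathcal E$ holds and $m_2$ refinement queries take place, then $\sum_tZ_t$ is their total gain. By (3), this has probability at most $e^{-\ell}\le\delta/4$. ∎

### 6.3 Predicting a Slate from the Estimation Graph

It remains to say what the predictor returns when it does not abstain.

> **Algorithm 2: Predict$(S)$**
>
> 1. Let $(A,q)$ be the sketch of $S$.
> 2. For $i,j\in A$ in one component of $G$, let $\hat\rho_{ji}$ be the point of $[\frac{q_j}{9q_i},\frac{9q_j}{q_i}]$ nearest to $\exp(\hat\theta_j-\hat\theta_i)$. For the other pairs in $A$, let $\hat\rho_{ji}=q_j/q_i$.
> 3. Return $\hat M_S(i)=1/\sum_{j\in A}\hat\rho_{ji}$ for $i\in A$, and $\hat M_S(i)=0$ for $i\in S\setminus A$.

*Proof of Theorem 3.* With probability at least $1-\delta$, the event $\mathcal E$ and the conclusions of Lemmas 14 and 15 all hold. Assume that they do. There are then fewer than $m_1+m_2$ submissions, which is part 1.

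For part 2, let the predictor answer on $S$, and fix $i,j\in A$. By Lemma 12, $w_j/w_i$ lies in the interval used in step 2, so clipping cannot increase the error. Lemma 14 gives
$$|\ln\hat\rho_{ji}-\ln(w_j/w_i)|\le\min\{\ln81,\,30\sqrt{\ell R_{ij}}\}\le30s_{ij}.$$
Both ratios are at most $9q_j/q_i$, so
$$|\hat\rho_{ji}-w_j/w_i|\le270\,s_{ij}\,q_j/q_i.$$

The sums $\sum_{j\in A}\hat\rho_{ji}$ and $\sum_{j\in A}w_j/w_i$ are both at least $1/(9q_i)$. Their reciprocals are $\hat M_S(i)$ and $M_A(i)$. Therefore
$$|\hat M_S(i)-M_A(i)|\le81q_i^2\sum_{j\in A}270\,s_{ij}\frac{q_j}{q_i}=21870\sum_{j\in A}q_iq_js_{ij}.$$

Summing over $i$ gives $\|\hat M_S-M_A\|_1\le21870\,\sigma(S)\le\varepsilon/2$. Finally, $\|M_A-M_S\|_1=2M_S(S\setminus A)\le\varepsilon/2$ by Lemma 12. ∎

## 7 The Algorithm for Arbitrary Families

Let $D\ge0$ be the least integer with $2^D\ge\sqrt{T/n}/\Lambda$. For $h=1,\dots,D$, we keep a separate predictor $P_h$ with accuracy $\varepsilon_h=2^{-h}$ and failure probability $1/(2T^2)$. Fix an arbitrary order on slates.

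> **Algorithm 3: Round $t$**
>
> 1. Let $\mathcal T_1=\mathcal S_t$.
> 2. For $h=1,\dots,D$:
>    - If $P_h$ abstains on some slate of $\mathcal T_h$, offer the first such slate as a submission to $P_h$ alone, and end the round.
>    - Otherwise compute $\sum_{i\in S}r_t(i)\hat M_S(i)$ for each $S\in\mathcal T_h$ using $P_h$. Let $\mathcal T_{h+1}$ consist of the slates whose estimate is within $2\varepsilon_h$ of the largest.
> 3. Offer any slate of $\mathcal T_{D+1}$ and discard the winner.

*Proof of Theorem 5.* We first check that each predictor has a blind caller. Generate the winners and coin tosses of each $P_h$ from its own independent source of randomness. This does not change the law of the process.

Whether a round ends below level $h$, and what happens if it does, depends only on $(\mathcal S_t,r_t)$ and on $P_1,\dots,P_{h-1}$. The same is true of $\mathcal T_h$. Since $(\mathcal S_t,r_t)$ is fixed in advance, the whole evolution of these objects is independent of the source of $P_h$. Given this evolution, the submissions to $P_h$ depend only on where it abstains. So its caller is blind.

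With probability at least $1-1/T$, Theorem 3 therefore holds for all the predictors. The failure event adds at most $1$ to the expected regret, so assume success.

Every estimate of a value at level $h$ has error at most $\varepsilon_h$. By induction, every $\mathcal T_h$ contains a best slate of $\mathcal S_t$, and every slate of $\mathcal T_h$ is within $8\cdot2^{-h}$ of the best value. The rounds that end at level $h$ thus cost at most
$$8\varepsilon_h\cdot O\Big(\Big(\frac n{\varepsilon_h^2}+\frac{n^2}{\varepsilon_h}\Big)\Lambda^2\Big)=O\big((n2^h+n^2)\Lambda^2\big).\tag{4}$$

If $D\ge1$, then $2^D<2\sqrt{T/n}/\Lambda$. Also $D=O(\Lambda)$. So (4) sums to $O(\sqrt{nT}\Lambda+n^2\Lambda^3)$. The rounds that reach step 3 cost at most $4T2^{-D}\le4\sqrt{nT}\Lambda$. This proves the first bound.

For the second bound, levels with $8\cdot2^{-h}<\Delta$ cost nothing. The other levels cost $O(n\Lambda^2/\Delta+n^2\Lambda^3)$ in total. Step 3 costs nothing unless $\Delta\le4\cdot2^{-D}\le4\Lambda\sqrt{n/T}$. In that case its cost is at most $4\sqrt{nT}\Lambda\le16n\Lambda^2/\Delta$.

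Each round computes a sketch for every feasible slate and solves Laplacian systems of size $n$, which gives the running time. ∎

## 8 The Algorithm for Downward-Closed Families

Here the outside option can serve as the only reference item, even if it rarely wins. The reason is that a very heavy product is offered only when its reward is very close to the optimistic value of the slate. Errors in its weight then have little effect.

Normalize $w_o=1$, and let $\ell=\lceil\ln(n^2T^2)\rceil$. Now $W$ counts all rounds. For each product $i$, write $x_i=W(o,i)$ and $y_i=W(i,o)$. Recall the function $g$ from Lemma 9.

> **Algorithm 4: Round $t$**
>
> 1. If $x_i<12\ell$, set $\bar w_i=T$. Otherwise let $\bar w_i$ be the largest $u\in[0,T]$ with $u-g(u,x_i)\le y_i/x_i$. Set $\bar w_o=1$.
> 2. Offer a slate $S_t\in\mathcal S_t$ of largest value under the weights $\bar w$, and update $W$.

The function $u-g(u,x_i)$ is convex and negative at $0$. So the inequality in step 1 defines an interval starting at $0$, and $\bar w_i>0$. Let $\mathcal F$ be the event of Lemma 9 with $m=T$. It has probability at least $1-1/T$. On $\mathcal F$ the interval contains $w_i$, and hence $\bar w_i\ge\min\{w_i,T\}$.

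**Lemma 16.** *On $\mathcal F$, every product satisfies*
$$\frac{\bar w_i-w_i}{1+\bar w_i}\le b_i(x_i),\qquad\text{where}\quad b_i(x)=12\sqrt{\frac{w_i\ell}{x+1}}+\frac{40\ell}{x+1}.$$

*Proof.* Let $z$ be the left side and $x=x_i$. The claim is immediate if $z\le0$. It is also immediate if $x<12\ell$, since $z\le1$.

Otherwise, Lemma 9 and the monotonicity of $g$ in its first argument give
$$\bar w_i-w_i\le g(\bar w_i,x)+g(w_i,x)\le2g(\bar w_i,x).$$
Divide by $1+\bar w_i$ and use $\bar w_i/(1+\bar w_i)\le w_i+z$. We obtain
$$z\le4\sqrt{\frac{(w_i+z)\ell}x}+\frac{2\ell}x\le4\sqrt{\frac{w_i\ell}x}+\frac z2+\frac{10\ell}x.$$
Rearranging and using $x+1\le2x$ proves the claim. ∎

**Lemma 17.** *On $\mathcal F$, the regret of round $t$ is at most $\frac1T+M_{S_t}(o)\sum_{i\in S_t\setminus\{o\}}b_i(x_i)$.*

*Proof.* Write $r_i=r_t(i)$, and let sums range over products. Let $\lambda$ be the value of $S_t$ under $\bar w$. Let $S^*$ be a truly optimal slate, with value $\lambda^*$.

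Deleting a product whose reward is below the value of a slate increases that value. Hence $r_i\ge\lambda$ for the products of $S_t$, and $r_i\ge\lambda^*$ for those of $S^*$.

We first show that $\lambda\ge\lambda^*-1/T$. If some product $i\in S^*$ has $w_i>T$, then $\bar w_i=T$. The feasible slate $\{o,i\}$ then shows that $\lambda\ge r_iT/(T+1)\ge\lambda^*-1/T$. Otherwise
$$\sum_{i\in S^*}\bar w_i(r_i-\lambda^*)\ge\sum_{i\in S^*}w_i(r_i-\lambda^*)=\lambda^*,$$
which says that $S^*$ has value at least $\lambda^*$ under $\bar w$.

Next, for each product $i\in S_t$, the slate $\{o,i\}$ is feasible. So $\lambda\ge r_i\bar w_i/(1+\bar w_i)$, and therefore
$$0\le r_i-\lambda\le\frac1{1+\bar w_i}.\tag{5}$$

Finally, $\lambda=\sum_{i\in S_t}\bar w_i(r_i-\lambda)$ by the definition of $\lambda$. It follows that
$$\lambda-\mathrm{val}_t(S_t)=\frac{\lambda-\sum_{i\in S_t}w_i(r_i-\lambda)}{1+\sum_{i\in S_t}w_i}=M_{S_t}(o)\sum_{i\in S_t}(\bar w_i-w_i)(r_i-\lambda).$$
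By (5) and Lemma 16, the $i$-th summand is at most $b_i(x_i)$. ∎

*Proof of Theorem 6.* In round $t$, the outside option wins with conditional probability $M_{S_t}(o)$. When it does, $x_i$ grows by one for every offered product. Let $x_i^{\rm end}$ be the final value of $x_i$. By Lemma 17, the expected regret is at most
$$2+\mathbb E\sum_i\sum_{x<x_i^{\rm end}}b_i(x)\le2+24\sum_i\sqrt{\ell\,w_i\,\mathbb Ex_i^{\rm end}}+40n\ell(1+\ln T).$$

For $i\in S$ we have $w_iM_S(o)=M_S(i)$. So $w_i\,\mathbb Ex_i^{\rm end}$ is the expected number of wins of $i$, and these numbers sum to at most $T$. By Cauchy–Schwarz, the middle term is at most $24\sqrt{nT\ell}$. ∎

## 9 Lower Bounds

### 9.1 Slates with One Product

Give every product reward $1$, and let the feasible slates be $\{o\}$ and all pairs $\{o,i\}$. This family is downward closed. The slate $\{o\}$ gives neither reward nor information. The other slates are $n-1$ Bernoulli arms, whose means $w_i/(w_o+w_i)$ can be any numbers in $(0,1)$.

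For $k\ge2$ such arms, every algorithm has expected regret $\Omega(\min\{T,\sqrt{kT}\})$ on some instance [ACFS02]. For $\varepsilon,\delta$ below absolute constants, finding an $\varepsilon$-optimal arm with probability $1-\delta$ takes $\Omega(k/\varepsilon^2)$ samples [MT04]. It remains to prove the quadratic terms.

### 9.2 Slates with Two Products

Let $k=\lfloor(n-1)/2\rfloor\ge2$, and take disjoint sets $P,Q$ of $k$ products each. Products in $Q$ have reward $1$, and all other items have reward $0$. The feasible slates are the $k^2$ sets $\{o,a,b\}$ with $a\in P$ and $b\in Q$.

Choose $a^*\in P$ and $b^*\in Q$ uniformly at random, and call $\{o,a^*,b^*\}$ the *hidden slate*. For parameters $\rho\in(0,1]$ and $\Gamma\ge1$, set
$$w_a=\Gamma\ \text{ for }a\in P\setminus\{a^*\},\qquad w_{a^*}=1,\qquad w_{b^*}=\rho.$$
Every other item has weight $1/\Gamma$.

The hidden slate has value at least $\rho/3$, and its item from $P$ loses with probability at most $\rho+1/\Gamma$. Every other slate has value at most $1/\Gamma$, and its item from $P$ loses with probability at most $2/\Gamma$.

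Define the *idle run* of an algorithm as its execution when the item from $P$ wins every query. The idle run is independent of $(a^*,b^*)$. With the same internal coins, the real run coincides with it until an item from $P$ first loses.

*Proof of Theorem 7.* Let $T'=\min\{T,\lfloor k^2/2\rfloor\}$, $\rho=1$ and $\Gamma=100T'$. With probability at least $1/2$, the idle run avoids the hidden slate in the first $T'$ rounds. Given this, the real run agrees with it in those rounds with probability at least $0.98$. Each such round then costs at least $1/3-1/100$.

The expected regret is therefore at least $T'/7=\Omega(\min\{T,n^2\})$ for some choice of $(a^*,b^*)$. Taking the worse of this instance and the one in Section 9.1 proves the theorem. ∎

*Proof of Theorem 8.* Let $\varepsilon\le1/4$, $\rho=4\varepsilon$ and $\Gamma>3/\varepsilon$. Then only the hidden slate is $\varepsilon$-optimal.

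Suppose that an algorithm makes at most $m$ queries and succeeds with probability at least $2/3$. Its idle run outputs the hidden slate with probability at most $1/k^2\le1/4$. In expectation, the idle run queries that slate at most $m/k^2$ times. So the real run departs from the idle run with probability at most $4\varepsilon m/k^2+2m/\Gamma$.

Letting $\Gamma\to\infty$ gives $2/3\le1/4+4\varepsilon m/k^2$, and hence $m\ge k^2/(10\varepsilon)$. Together with Section 9.1, this proves the theorem. ∎

## 10 Conclusions and Open Problems

Up to logarithmic factors, unbounded weights do not increase the regret of the MNL bandit when products can be dropped freely. When they cannot, the worst-case price is an additive $n^2$, however large the weight ratios are.

Three questions remain. First, Algorithm 3 enumerates the feasible slates. This takes polynomial time for slates of bounded size, but not in general. Can the same regret be achieved using only an optimization oracle for $\mathcal S_t$?

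Second, the proof of Theorem 5 needs the families and rewards to be fixed in advance. It would be useful to let them depend on past purchases, as they do when inventory runs out.

Third, our quadratic lower bound uses a bipartite family. We do not know which other families force such a term. A natural case to settle next is the family of all slates with exactly $K$ products.
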